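\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\tCM}{\tilde{\mathcal{M}}}

\title{Short Proofs for Fisher Markets with Satiation\\
and Budget-Additive Nash Social Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Garg, Hoefer and Mehlhorn that Nash social welfare with budget-additive valuations can be approximated within $2e^{1/(2e)}+\eps\approx 2.404$ in polynomial time. We prove it by an auction with two moves: an unsatisfied agent takes one underpriced item or, if there is none, scales up her own bids. The complete proof takes about two pages and uses no equilibrium, linear program, rounding or exchange argument. It yields the stronger factor $e^{1/e}+\eps\approx1.445$, which Chaudhury et al.\ obtained by a considerably longer argument.

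The original proof rests on an FPTAS for money-clearing Fisher markets with earning and utility limits, which is a main result in its own right. Although the auction does not need it, we also give a short, self-contained proof of this result.
\end{abstract}

\section{Introduction}

In a linear Fisher market, buyers spend their budgets on divisible goods, and equilibrium prices balance demand and supply. Satiation can occur on both sides: a buyer may have a limit on her utility, and a seller on his earnings. With limits of one kind, equilibria are described by convex programs~\cite{CDG17,BGHM19}. Garg, Hoefer and Mehlhorn~\cite{GHM} showed that with both kinds the set of equilibria need not be convex. They nevertheless obtained an FPTAS under a Hall-type condition called \emph{money clearing}.

These markets are a tool for dividing \emph{indivisible} items so as to maximize the \emph{Nash social welfare}, the geometric mean of the agents' valuations. Cole and Gkatzelis~\cite{CG18} found the first constant-factor approximation for additive valuations by rounding an equilibrium with earning limits. By rounding the output of their FPTAS, the authors of~\cite{GHM} obtained the factor $2e^{1/(2e)}+\eps$ for \emph{budget-additive} valuations, which are additive up to a cap. Chaudhury et al.~\cite{CCG18} improved it to $e^{1/e}+\eps$, and theirs is the simplest earlier proof that we know of.

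In this paper we give shorter proofs of both main results of~\cite{GHM}, the approximation theorem and the FPTAS. The guarantees are known, and the contribution lies in the algorithms and their analysis. We use only textbook facts about matchings, flows and linear programming.

\subsection{Contribution and Techniques}

\paragraph{An FPTAS for Money-Clearing Markets}
Theorem~\ref{thm:market} computes an exact equilibrium of the market whose values are rounded up to powers of $1+\eps$. From~\cite{GHM} we keep this perturbation, the use of descending prices, and the idea of replacing tiny prices by zero. The difference is that between iterations our \emph{prices} are powers of $1+\eps$ as well. Then every constraint that is not tight has slack at least $1+\eps$, so prices can fall by this factor without any new edge having to be considered. We perform such a descent tentatively. If it does not produce an equilibrium, we keep the prices that fell by the full factor and restore all others. The bound on the number of iterations is now immediate. There is no need for the phases of~\cite{GHM}, which track paths that vanish and reappear, or for an initial call to an equilibrium algorithm for earning limits.

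\paragraph{Approximating Nash Social Welfare}
In our auction, agent $i$ has a multiplier $\lambda_i$ and bids $\lambda_iv_{ij}$ on item $j$. The price of an item is the bid of its owner. An agent who is below her cap and spends less than $1$ takes an item on which she outbids the owner. If there is none, she multiplies $\lambda_i$ by $1+\eps$. Every step raises a price or a multiplier, so the running time follows from a single bound on the multipliers. The approximation factor follows by adding up one inequality per agent (Theorem~\ref{thm:nsw}).

For comparison, the algorithm of~\cite{CCG18} rounds the values, searches a graph of tight edges from a least spending uncapped agent, swaps items along shortest improving paths, and raises the prices of a reachable set until one of four events occurs. Its running time requires a bound on the number of swap sequences. Its factor is proved through an auxiliary instance, a partly fractional relaxation of that instance, and exchange arguments about an optimum of the relaxation. None of these steps occurs here. Two choices remove the graph search: spending is compared with the constant $1$ instead of with other agents' spending, and a bid may exceed a price by a factor $1+\eps$. A concave transformation of the prices removes the auxiliary instance.

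\subsection{Related Work}

\paragraph{Market Equilibria}
Markets with one kind of limit are treated in~\cite{CDG17,BGHM19}. Scaling prices and freezing tight sets, as in Lemma~\ref{lem:step}, is a technique of Devanur et al.~\cite{DPSV08}. Ascending auctions for the assignment problem go back to Bertsekas~\cite{B81} and Demange, Gale and Sotomayor~\cite{DGS86}. Garg and Kapoor~\cite{GK06} used auctions with multiplicative increments for linear markets. Garg, Husi\'c and V\'egh~\cite{GHV} apply an auction to Nash social welfare, for a class of valuations that includes ours. Their auction trades fractions of goods and computes an approximate equilibrium, which is rounded afterwards.

\paragraph{Nash Social Welfare}
The factor $e^{1/e}+\eps$ for additive valuations is due to Barman, Krishnamurthy and Vaish~\cite{BKV18}. The final state of our auction is an approximate form of their \emph{price envy-freeness up to one item}, with capped agents exempted as in~\cite{CCG18}. Feng and Li~\cite{FL25} obtain the same factor for weighted additive instances by rounding a configuration LP. Feng, Hu and Li~\cite{FHL26} replace this LP by a compact convex program, and they shorten the analysis of~\cite{BKV18} by a water-filling argument. Our price transformation $\phi$ appears in their work: it is the coefficient of an item in their linear bound $g_i(\cdot,h)$ at level $h=e$. Viswanathan~\cite{V26} obtains a factor slightly below $e^{1/e}$. The results of~\cite{FL25,FHL26,V26} concern valuations without caps. Algorithms for submodular valuations do cover caps, but the factors $4+\eps$ of~\cite{GHLVV23} and $3.56+\eps$ of~\cite{BFHLZ25} do not imply the theorem of~\cite{GHM}.

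\subsection{Outline}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:market} contains the FPTAS and Section~\ref{sec:nsw} the auction. These two sections are independent of each other. Section~\ref{sec:future} lists some questions.

\section{Preliminaries}\label{sec:prelim}

Throughout, $B$ is a set of $n$ buyers or agents, and $G$ is a set of $m$ goods or items. The input includes a rational $\eps\in(0,1]$, and we put $r=1+\eps$. All other input numbers are integers, and $U$ is the largest of them.

\paragraph{Fisher Markets with Earning and Utility Limits}
In a market $\CM$, buyer $i$ has a budget $m_i\ge1$, a utility cap $c_i\ge1$ and values $u_{ij}\ge0$. Her utility for a bundle $x_i\in[0,1]^G$ is $\min(c_i,\sum_ju_{ij}x_{ij})$. There is one divisible unit of good $j$, and its seller has an earning cap $d_j\ge1$.

At prices $p\ge0$, the \emph{maximum bang-per-buck (MBB)} of $i$ is $\alpha_i=\max_ju_{ij}/p_j$, where $0/0=0$ and $a/0=\infty$ for $a>0$. A \emph{demand bundle} maximizes her utility among bundles of cost at most $m_i$. A bundle is \emph{thrifty} if it contains only goods with $u_{ij}/p_j=\alpha_i$, and \emph{modest} if $\sum_ju_{ij}x_{ij}\le c_i$. The following notions are those of~\cite{GHM}.

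\begin{definition}[Equilibrium]
A pair $(x,p)$ is a \emph{thrifty and modest equilibrium} if
\begin{itemize}
\item[(E1)] $\sum_ix_{ij}\le\min(1,d_j/p_j)$ for every good $j$, with equality if $p_j>0$, and
\item[(E2)] every $x_i$ is a thrifty and modest demand bundle.
\end{itemize}
It is an \emph{$\eps$-approximate equilibrium} if (E1) holds and every $x_i$ is modest, costs at most $\min(m_i,c_i/\alpha_i)$, and gives at least $1-\eps$ times the utility of a demand bundle.
\end{definition}

\begin{definition}[Money Clearing, Perturbed Market]
The market is \emph{money clearing} if $\sum_{i\in S}m_i\le\sum_{j\in N(S)}d_j$ for all $S\subseteq B$, where $N(S)$ is the set of goods of positive value to some buyer in $S$. The \emph{perturbed market} $\tCM$ is obtained by replacing every positive $u_{ij}$ by an integer power of $r$ in $[u_{ij},ru_{ij}]$.
\end{definition}

We use the flow form of Hall's theorem. In a bipartite graph on $B\cup G$, one can send exactly $a_i\ge0$ out of every $i$ and at most $b_j\ge0$ into every $j$ if and only if $\sum_{i\in S}a_i\le\sum_{j\in\Gamma(S)}b_j$ for all $S\subseteq B$. Here $\Gamma(S)$ is the set of neighbors of $S$.

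\paragraph{Nash Social Welfare}
Agent $i$ has values $v_{ij}\ge0$ and a cap $c_i\ge1$. Her \emph{budget-additive} valuation of $T\subseteq G$ is $v_i(T)=\min(c_i,\sum_{j\in T}v_{ij})$. An \emph{allocation} is a partition $(S_i)_{i\in B}$ of $G$, and its \emph{Nash social welfare} is $(\prod_iv_i(S_i))^{1/n}$. For a vector $p$ indexed by items we write $p(T)=\sum_{j\in T}p_j$.

\section{Computing Equilibria}\label{sec:market}

Let $\CM$ be money clearing. Up to the last paragraph of this section we work in $\tCM$ and write $u_{ij}$ for the perturbed values. The number $W=2U$ bounds $r$ and all parameters of $\tCM$.

\paragraph{Additional Concepts}
A \emph{state} $(\lambda,p)$ consists of positive numbers $\lambda_i$ for the buyers and $p_j$ for the goods. It is a \emph{grid state} if all of them are integer powers of $r$. A pair $ij$ with $u_{ij}\lambda_i=p_j$ is an \emph{MBB edge}.

\begin{definition}[Feasible State]
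A state is \emph{feasible} if
\begin{equation}\label{eq:dual}
u_{ij}\lambda_i\le p_j\qquad\text{for all }i\in B,\ j\in G,
\end{equation}
and it has a \emph{money flow}, that is, a vector $f\ge0$ supported on MBB edges with
\[
\sum_jf_{ij}=\min(m_i,c_i\lambda_i)\quad(i\in B),\qquad
\sum_if_{ij}\le\min(d_j,p_j)\quad(j\in G).
\]
Good $j$ is \emph{saturated} by $f$ if its inequality is an equality.
\end{definition}

\paragraph{Algorithm and Analysis}
Algorithm~\ref{alg:market} descends through feasible grid states. The next three lemmas describe its start, its step and its end.

\begin{algorithm}[ht]
\caption{Descent on the Grid}\label{alg:market}
\DontPrintSemicolon
$(\lambda,p)\leftarrow$ the feasible grid state of Lemma~\ref{lem:start}\;
\While{true}{
  Compute $A$, $H$ and $(\lambda',p',f')$ by Lemma~\ref{lem:step}\;
  \If{$p_j\le W^{-m-1}$ for all $j\in H$}{
    \Return the equilibrium obtained from $(\lambda',p',f')$ by Lemma~\ref{lem:end}\;}
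  Divide $\lambda_i$ for $i\in A$ and $p_j$ for $j\in H$ by $r$\;
}
\end{algorithm}

\begin{lemma}\label{lem:start}
A feasible grid state with entries in $[W,W^{2(n+m)}]$ can be computed in time polynomial in the input size and $1/\eps$.
\end{lemma}

\begin{proof}
Write each positive value as $u_{ij}=r^{k_{ij}}$. By money clearing, there is a flow $f$ on these pairs that sends $m_i$ out of every $i$ and at most $d_j$ into every $j$. Compute one that maximizes $\sum k_{ij}f_{ij}$. Form a digraph with an arc $j\to i$ of length $-k_{ij}$ if $u_{ij}>0$, and an arc $i\to j$ of length $k_{ij}$ if $f_{ij}>0$. There is no negative cycle, since raising $f$ on its arcs of the first kind and lowering $f$ on the others would improve the objective.

Let $\pi_v$ be the least length of a possibly empty path ending in node $v$. Then $\pi_i+k_{ij}\le\pi_j$, with equality if $f_{ij}>0$. With $\kappa=\lceil\log_rW\rceil$, each $\pi_v$ is an integer in $[-(n+m-1)\kappa,0]$. Give node $v$ the entry $r^{\pi_v+(n+m)\kappa}$, which lies in the stated range because $W\le r^\kappa\le W^2$. Then~\eqref{eq:dual} holds. Moreover $c_i\lambda_i\ge m_i$ and $p_j\ge d_j$, so $f$ is a money flow.
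\end{proof}

\begin{lemma}\label{lem:step}
Given a feasible grid state $(\lambda,p)$, one can compute in polynomial time sets $A\subseteq B$, $H\subseteq G$ and a feasible state $(\lambda',p')$ with money flow $f'$ such that
\begin{itemize}
\item[(a)] $p'\le p$, and $f'$ saturates every good outside $H$;
\item[(b)] $(\lambda,p)$ remains feasible when its entries on $A\cup H$ are divided by $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $E$ be the set of MBB edges of $(\lambda,p)$. All neighborhoods and flows below refer to $E$. Start with $A=B$, $H=G$ and $\gamma=1$. We maintain the condition
\begin{equation}\label{eq:hall}
\sum_{i\in S}\min(m_i,\gamma c_i\lambda_i)\ \le\sum_{j\in\Gamma(S)\cap H}\min(d_j,\gamma p_j)
\qquad\text{for all }S\subseteq A.
\end{equation}
It says that $(\gamma\lambda,\gamma p)$ has a money flow in the submarket $(A,H)$, so it holds initially. Lower $\gamma$ continuously to $1/r$. If~\eqref{eq:hall} blocks the descent earlier, then some nonempty $S$ is \emph{tight}, meaning that equality holds. In a money flow, the buyers of $S$ then saturate $\Gamma(S)\cap H$ on their own. \emph{Freeze} these buyers and goods: record the flow between them, put $\gamma_v=\gamma$ for each such node $v$, and delete them from $A$ and $H$. Condition~\eqref{eq:hall} persists for every remaining set $S'$, as we see by subtracting the equality for $S$ from the inequality for $S\cup S'$. After at most $n$ freezings, $\gamma$ reaches $1/r$. Put $\gamma_v=1/r$ for all $v\in A\cup H$ and record a money flow on $(A,H)$.

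Let $\lambda'_i=\gamma_i\lambda_i$ and $p'_j=\gamma_jp_j$, and let $f'$ be the sum of the recorded flows. If $ij\in E$ and $i$ is frozen, then $j$ is frozen no later. Hence every $ij\in E$ has $\gamma_i\le\gamma_j$, and no edge of $E$ joins $B\setminus A$ to $H$. If $ij\notin E$, then $u_{ij}\lambda_i\le p_j/r$, because $(\lambda,p)$ is a grid state. So~\eqref{eq:dual} holds both for $(\lambda',p')$ and for the state in~(b). The flow $f'$ uses only edges of $E$ with $\gamma_i=\gamma_j$, and these remain MBB edges. This proves feasibility of $(\lambda',p')$ and~(a). For~(b), let the buyers in $A$ use $f'$, which sends their money to $H$. Let the others use a money flow of $(\lambda,p)$, which sends theirs to $G\setminus H$.

It remains to implement the descent. The points $m_i/(c_i\lambda_i)$ and $d_j/p_j$ cut $[1/r,1]$ into at most $n+m+1$ intervals. On each of them the money flow conditions are linear in $(f,\gamma)$, so the admissible $\gamma$ form a subinterval whose lower end is given by a linear program. Going through the intervals from the top finds the next blocking value and a flow for it. The coefficients of these programs come from the input and $(\lambda,p)$ only. To find a tight set, walk in $(A,H)$ from buyers to goods along $E$, and from goods to buyers along edges with positive flow. No buyer of a tight set can reach an unsaturated good. Conversely, the set of all buyers that cannot reach one is tight, since its neighbors are saturated and are paid only by its members.
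\end{proof}

\begin{lemma}\label{lem:end}
Let $(\lambda,p)$ be a feasible state with a money flow $f$ that saturates all goods with $p_j>W^{-m-1}$. Then a thrifty and modest equilibrium of $\tCM$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
Put $x_{ij}=f_{ij}/p_j$. Buyer $i$ spends a positive amount on MBB edges, so $\alpha_i=1/\lambda_i$ by~\eqref{eq:dual}, and $\sum_ju_{ij}x_{ij}=\min(m_i\alpha_i,c_i)$. Thus (E2) holds. The inequality in (E1) holds too, with equality for saturated goods.

One of the $m+1$ disjoint intervals $(\theta,W\theta]$ with $\theta\in\{W^{-1},\dots,W^{-m-1}\}$ contains no price. Keep $x$, and replace all prices that are at most this $\theta$ by zero. Now (E1) holds. A buyer who values none of the free goods is unaffected. A buyer $i$ who values one of them has $\lambda_i\le\theta$ by~\eqref{eq:dual}, since positive values are at least $1$. Then $c_i\lambda_i\le1\le m_i$, so her bundle has value exactly $c_i$. Each good in it had price $u_{ij}\lambda_i\le W\theta$, hence at most $\theta$, and is now free. So she satisfies (E2) as well.
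\end{proof}

\begin{theorem}\label{thm:market}
For a money-clearing market $\CM$, Algorithm~\ref{alg:market} computes an exact thrifty and modest equilibrium of $\tCM$ in time polynomial in the input size and $1/\eps$. The result is an $\eps$-approximate equilibrium of $\CM$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:start} and~\ref{lem:step}(b), $(\lambda,p)$ is always a feasible grid state. By Lemma~\ref{lem:step}(a), Lemma~\ref{lem:end} applies when the algorithm stops. Prices start at no more than $W^{2(n+m)}$ and never rise. Every iteration but the last divides a price above $W^{-m-1}$ by $r$. So there are $O(m(n+m)\eps^{-1}\log W)$ iterations, and all entries of $(\lambda,p)$ are powers of $r$ with polynomially bounded exponents.

Now restore the original values. Condition (E1) does not involve them. Values and MBB ratios can only fall, so each bundle stays modest and costs at most $\min(m_i,c_i/\alpha_i)$. Its utility falls by a factor of at most $r$, the best affordable utility does not rise, and $1/r\ge1-\eps$.
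\end{proof}

\section{Approximating the Nash Social Welfare}\label{sec:nsw}

As in~\cite{GHM}, we replace $v_{ij}$ by $\min(v_{ij},c_i)$, which changes no valuation. Items that nobody values are set aside and handed out arbitrarily. The optimum is positive if and only if there is an injective map $\mu:B\to G$ with $v_{i\mu(i)}\ge1$ for all $i$. We test this by bipartite matching. If the test fails, every allocation is optimal. So we assume that $\mu$ exists, that every item has positive value to some agent, and that $v_{ij}\le c_i$ for all $i$ and $j$.

\subsection{The Auction}

In Algorithm~\ref{alg:auction}, the \emph{price} of an item is by definition the current bid of its owner:
\[
p_j=\lambda_iv_{ij}\qquad\text{for }j\in S_i.
\]

\begin{algorithm}[ht]
\caption{Auction for Budget-Additive Valuations}\label{alg:auction}
\DontPrintSemicolon
Set $\lambda_i\leftarrow1/(mU)$ for all $i$, and give each item $j$ to an agent with largest $v_{ij}$\;
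\While{some agent $i$ has $p(S_i)<1$ and $v_i(S_i)<c_i$}{
  \lIf{some item $j$ has $\lambda_iv_{ij}>p_j$}{move $j$ from its owner to $i$}
  \lElse{$\lambda_i\leftarrow r\lambda_i$}
}
\Return $(S_i)_{i\in B}$\;
\end{algorithm}

\begin{lemma}\label{lem:inv}
Algorithm~\ref{alg:auction} maintains the following invariants.
\begin{itemize}
\item[(I1)] Prices are positive and never fall.
\item[(I2)] $\lambda_iv_{ij}\le rp_j$ for all $i$ and $j$.
\item[(I3)] Every nonempty $S_i$ has price at most $r$ once its most expensive item is removed.
\end{itemize}
\end{lemma}

\begin{proof}
Initially every price is a positive highest bid, and $p(G)\le1$. Moving $j$ to $i$ raises $p_j$ and changes no bid. The new bundle of $i$ costs less than $1$ without $j$, and the loss of an item preserves (I3) for the previous owner. The multiplier $\lambda_i$ is raised only when $\lambda_iv_{ij}\le p_j$ for all $j$ and $p(S_i)<1$. Afterwards $\lambda_iv_{ij}\le rp_j$ for all $j$ and $p(S_i)<r$.
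\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:auction} stops after $O(n^2m\,\eps^{-1}\log(2mU))$ iterations.
\end{lemma}

\begin{proof}
By (I1) and integrality of the values, $\lambda_i\le p_j\le U\lambda_i$ for $j\in S_i$. Suppose that the loop selects an agent $i_0$ with $\lambda_{i_0}>r(rU)^n$. She spends less than $1$, so she owns nothing. For $k=1,\dots,n$, let $i_k$ be the owner of $\mu(i_{k-1})$. By (I2),
\[
\lambda_{i_{k-1}}\le r\,p_{\mu(i_{k-1})}\le rU\lambda_{i_k}.
\]
Hence all of $i_0,\dots,i_n$ have multipliers above $r$, and by (I3) each owns at most one item. As there are only $n$ agents, there is a first repetition $i_a=i_b$ with $a<b$. We have $a\ge1$, because $i_0$ owns nothing. But then $i_a$ owns the two distinct items $\mu(i_{a-1})$ and $\mu(i_{b-1})$, a contradiction.

So every multiplier has the form $r^k/(mU)$ with $k\ge0$ and is at most $r^2(rU)^n$. This leaves $K=O(n\eps^{-1}\log(2mU))$ possible values, and there are at most $nK$ raises. Each price has at most $nK$ possible values and rises strictly when its item moves. So there are at most $mnK$ moves.
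\end{proof}

\subsection{The Approximation Factor}

We compare allocations by means of the logarithm, with its initial part replaced by the tangent through the origin:
\[
\phi(z)=\begin{cases}z/e&\text{if }0\le z\le e,\\ \ln z&\text{if }z\ge e.\end{cases}
\]
This function is increasing and concave with $\phi(0)=0$, hence subadditive, and $\phi(z)\le z/e$. The difference $\delta(z)=\phi(z)-\ln z$ decreases on $(0,e]$ and is zero on $[e,\infty)$. In particular $\delta\ge0$, and $\delta(z)\le\delta(1)=1/e$ for $z\ge1$.

\begin{theorem}\label{thm:nsw}
Algorithm~\ref{alg:auction} returns an allocation whose Nash social welfare is within a factor $re^{r/e}$ of the optimum.
\end{theorem}

\begin{proof}
Multiply the values and the cap of each agent by her final multiplier. This does not affect the approximation factor. Now $v_{ij}\le rp_j$ for all $j$, and $p_j=v_{ij}\le c_i$ for $j\in S_i$. Put $q_j=\phi(p_j)$, and let $(S^*_i)_{i\in B}$ be an optimal allocation.

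Fix an agent $i$. Write $s=v_i(S_i)=\min(c_i,p(S_i))$ and $t=v_i(S_i^*)/r$. Both are positive, $s$ by the stopping condition and $t$ because the optimum is positive. Since $p(S_i^*)\ge t$, subadditivity gives
\begin{equation}\label{eq:opt}
q(S_i^*)\ \ge\ \phi(t)\ =\ \ln t+\delta(t).
\end{equation}
We claim that
\begin{equation}\label{eq:alg}
q(S_i)\ \le\ \ln s+\delta(t)+r/e.
\end{equation}
\begin{description}
\item[Case 1: $s<c_i$ and $s<e$.] Then $s=p(S_i)$, and $s\ge1$ by the stopping condition. As $\phi$ is linear on $[0,e]$, we get $q(S_i)=\phi(s)=\ln s+\delta(s)\le\ln s+1/e$.
\item[Case 2: $s=c_i$ or $s\ge e$.] Then $s\ge t$ or $\delta(s)=0$, and either way $\delta(s)\le\delta(t)$. The most expensive item of $S_i$ costs at most $\min(c_i,p(S_i))=s$. By (I3), the others cost at most $r$ in total. Hence $q(S_i)\le\phi(s)+r/e=\ln s+\delta(s)+r/e$.
\end{description}
This proves~\eqref{eq:alg}. Together with~\eqref{eq:opt} it yields
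\[
\ln v_i(S_i^*)-\ln v_i(S_i)\ \le\ \ln r+r/e+q(S_i^*)-q(S_i).
\]
Average over all agents. The terms with $q$ cancel, since both allocations partition $G$.
\end{proof}

The factor $(1+\eps)e^{(1+\eps)/e}$ is convex in $\eps$. It equals $e^{1/e}$ at $\eps=0$ and is below $4.2$ at $\eps=1$, so it is at most $e^{1/e}+3\eps$. By the proof of Lemma~\ref{lem:time}, all numbers in the auction are rationals of polynomial length. Running it with $\eps/3$ gives the approximation theorem of~\cite{GHM} with the factor of~\cite{CCG18}.

\begin{corollary}
For every $\eps>0$, the maximum Nash social welfare with budget-additive valuations can be approximated within $e^{1/e}+\eps<2e^{1/(2e)}+\eps$, deterministically and in time polynomial in $n$, $m$, $\log U$ and $1/\eps$.
\end{corollary}

The fixed increment $r=5/4$ already gives a factor below $2$, after $O(n^2m\log(2mU))$ iterations.

\section{Future Directions}\label{sec:future}

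Both algorithms advance in steps of $1+\eps$, so our iteration bounds grow linearly in $1/\eps$. Can the grid be refined gradually, so that the dependence becomes polynomial in $\log(1/\eps)$? For money-clearing markets, this would be a natural route to exact equilibria, whose computation is shown in~\cite{GHM} to lie in $\mathsf{PPAD}\cap\mathsf{PLS}$. It would also be interesting to find an equally simple auction for agents with unequal weights, where the algorithms of~\cite{FL25,FHL26} for additive valuations rely on linear programming.

\end{document}
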